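\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm}
\usepackage{newtxtext,newtxmath}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,array,tabularx}
\usepackage{algorithm,algpseudocode}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\title{A Short Proof of $1-1/e$ for Online Matching\\ with Unit-Capacity Reusable Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract.} We consider online bipartite matching in which every resource has one unit and a known weight, and comes back $d$ slots after each assignment. Cheng recently proved that a randomized policy, delayed restoration, earns in expectation at least $1-1/e$ times the value of the fractional window relaxation. We give a short proof of this theorem for the same policy and the same benchmark. When its Poisson samples are viewed as the color classes of one process, the policy becomes a sequence of yes-or-no questions, and no point is questioned twice in $d$ consecutive slots. Any such window can therefore be run on a single sample. What remains is the classical analysis of Ranking. The proof computes no posterior distribution, and it applies directly to real arrival times.
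\par\smallskip
\noindent\textbf{Keywords.} Online matching, reusable resources, competitive analysis, deferred decisions.
\par\smallskip\hrule}

\section{Introduction}
A scheduler owns a set of weighted resources and receives one request in each time slot. The request lists the resources it can use, and the scheduler must at once assign a free one or reject. An assigned resource earns its weight and is free again $d$ slots later. Even when no resource returns, no online policy has a competitive ratio above $1-1/e$ \cite{kvv}. Delong et al.\ \cite{delong} proved a ratio of $0.589$ with returns and asked whether $1-1/e$ can be reached. Cheng \cite{cheng} showed that it can, by a policy called \emph{delayed restoration}, and that the guarantee holds against the fractional window LP.

We reprove Cheng's theorem in full (Theorem~\ref{thm:main}). The theorem contains the guarantee for vertex-weighted Ranking as the case in which $d$ covers the whole input. Our proof consists of the usual argument for that case and one further lemma, whose proof involves no calculation. It uses no outside result beyond textbook properties of Poisson processes.

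\paragraph{Contributions.}
\emph{One sample for a window.}
Delayed restoration draws a fresh Poisson sample in every slot. Lemma~\ref{lem:one-cloud} shows directly that its law is unchanged when the slots of one window share a sample. This replaces the analysis of hidden ranks that takes up most of the original proof.

\emph{Other clocks.}
The argument uses the duration only through the fact that assignments end in the order in which they start. It therefore gives Cheng's extensions to real arrival times and first-in, first-out (FIFO) calendars without an embedding into integer time (Corollary~\ref{cor:fifo}).

\paragraph{Why can a window reuse one sample?}
Superpose the samples of a window and color each point by its slot. Given the points, the colors are independent and uniform. In slot $s$ the policy in effect visits the available points in decreasing order of bid, asks each whether its color is $s$, and stops at the first yes. It then sets aside every point it has asked for $d$ slots. Each point thus receives at most one question in the window. For a single question about a uniform color, it does not matter which color is named. We may name the same color in every slot, and then only one sample is used.

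\paragraph{Comparison with the earlier proof.}
The proof in \cite{cheng} is the only earlier one we know. It introduces a second process in which a losing resource keeps a hidden rank. It computes the conditional law of these ranks given the real-valued winning prices, shows that this law remains a product after each decision and each restoration, and deduces that the second process imitates the policy. It then realizes that process on one Poisson sample per window. We go from the policy to the single sample in one step, and condition only on independent random inputs. Table~\ref{tab:proofs} lists what is removed and what is kept. The policy, its Poisson description and the plan of deleting a resource from a single-sample window are all Cheng's. We do not revisit the further results of \cite{cheng} on fixed integer durations.

\begin{table}[t]
\caption{The steps of the two proofs.}\label{tab:proofs}
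\small
\begin{tabularx}{\linewidth}{@{}*{3}{>{\raggedright\arraybackslash}X}@{}}
\toprule
Step & Cheng \cite{cheng} & This paper\\
\midrule
Hidden ranks and their posterior law & Lemmas 2 and 3, Corollary 1, kernels of Appendix A & Not needed\\
One sample for a window & Lemmas 4 and 5 and Theorem 2, using the row above & Lemma~\ref{lem:one-cloud}\\
Deletion and edge charge & Lemma 6, Proposition 1 & Lemma~\ref{lem:deletion}, Proposition~\ref{prop:edge} (same argument)\\
Summation against the LP & Lemma 1 & Lemma~\ref{lem:sum} (same argument)\\
Embedding of other clocks & Appendix B & Not needed\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Prior guarantees.}
The ratio $0.589$ of Delong et al.\ \cite{delong} comes from Periodic Reranking, which draws new ranks once in each block of $d$ slots. Chowdhury \cite{chowdhury} raises it to about $0.5994$ and shows that no gain function does better in that analysis. A window of $d$ slots usually meets two blocks, so that analysis must handle two sets of ranks. By Lemma~\ref{lem:one-cloud}, delayed restoration can be treated as drawing once in whichever window is being analyzed. For random durations, Goyal et al.\ \cite{giu} approach $1-1/e$ as inventories grow, and Bei et al.\ \cite{bei} beat $1/2$ at unit inventory.

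\paragraph{Ranking and deferred decisions.}
Ranking is due to Karp et al.\ \cite{kvv}, and its weighted bids to Aggarwal et al.\ \cite{agkm}. Section~\ref{sec:edge} is the argument of Devanur et al.\ \cite{djk}, as adapted to a window by Cheng. Lemma~\ref{lem:one-cloud} applies the principle of deferred decisions \cite[Section~3.5]{mr}. The general form of that principle for Poisson processes uses stopping sets (see, for example, \cite{lpy}), which the coloring lets us avoid. Cheng \cite[Appendix~D]{cheng} also describes a different policy that scans $m$ fixed rank levels with independent tests, and reports a machine-checked ratio of $1-(m/(m+1))^m$ for it. We have not examined those formal sources. Our scan resembles that one, but its levels are random and it reproduces the continuous policy exactly, so no limit is taken.

\section{Model and guarantee}\label{sec:model}
The scheduler knows a finite set $I$ of resources, weights $w_i\ge0$ and an integer duration $d\ge1$. In slots $t=1,\ldots,T$, requests arrive with \emph{menus} $N_t\subseteq I$. The menus and the horizon $T$ are fixed in advance and are not known ahead of time. In slot $t$ the scheduler assigns at most one free resource $i\in N_t$. This earns $w_i$ and makes $i$ busy in slots $t+1,\ldots,t+d-1$. Write $\mathrm{ALG}$ for the total reward and
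\[
 W_t=\{s\ge1: t-d<s\le t\}
\]
for the \emph{window} ending at $t$.

A \emph{feasible allocation} is an array $x_{it}\ge0$ that vanishes unless $1\le t\le T$ and $i\in N_t$, and satisfies
\begin{equation}\label{eq:lp}
 \sum_i x_{it}\le1\quad\text{for all }t,
 \qquad
 \sum_{t:\,s\in W_t}x_{it}\le1\quad\text{for all }i,s.
\end{equation}
The second sum runs over $t=s,\ldots,s+d-1$. The window LP maximizes $\sum_{i,t}w_ix_{it}$ over these arrays. Its value is at least the reward of any offline schedule.

\begin{theorem}[The window-LP guarantee, Cheng \cite{cheng}]\label{thm:main}
Fix $I$, $w$ and $d$. For every fixed finite menu sequence and every feasible allocation $x$, Algorithm~\ref{alg:dr} satisfies
\[
 \mathbb E[\mathrm{ALG}]\ge(1-1/e)\sum_{i,t}w_ix_{it}.
\]
The algorithm needs only the weights, the clock, the free members of each arriving menu, and its own earlier winners and winning bids. The law of its decisions up to any slot does not depend on later menus or on the horizon.
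\end{theorem}

The policy ignores resources of weight zero, and they add nothing to the right side. We therefore assume that all weights are positive. The first step is the standard dual accounting for this LP \cite{delong,cheng}.

\begin{lemma}[Summing the edge charges]\label{lem:sum}
Let $\beta_t,\alpha_{is}\ge0$ be random variables with $\sum_t\beta_t+\sum_{i,s}\alpha_{is}=\mathrm{ALG}$. Suppose that $\mathbb E[\beta_t+\sum_{s\in W_t}\alpha_{is}]\ge cw_i$ whenever $i\in N_t$. Then $\mathbb E[\mathrm{ALG}]\ge c\sum_{i,t}w_ix_{it}$ for every feasible allocation $x$.
\end{lemma}
\emph{Proof.}
Multiply the hypothesis by $x_{it}$, sum, and apply \eqref{eq:lp}:
\[
 c\sum_{i,t}w_ix_{it}
 \le\sum_t\mathbb E[\beta_t]\sum_ix_{it}
   +\sum_{i,s}\mathbb E[\alpha_{is}]\sum_{t:\,s\in W_t}x_{it}
 \le\mathbb E[\mathrm{ALG}].\tag*{$\square$}
\]

\section{Delayed restoration}\label{sec:dr}
A \emph{token} is a pair $(j,z)$ of a resource $j$ and a \emph{rank} $z\in(0,1]$. Its \emph{bid} is
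\[
 V_j(z)=w_j(1-e^{-z}).
\]
The policy \emph{blocks} tokens. A block made in slot $s$ is in force in slots $s+1,\ldots,s+d-1$. A token is \emph{active} when no block on it is in force.

\begin{algorithm}[ht]
\caption{Delayed restoration \cite{cheng} in slot $s$}\label{alg:dr}
\begin{algorithmic}[1]
\State If no member of $N_s$ is free, reject, set $\beta_s=0$ and end the slot.
\State For each free $j\in N_s$, let $A_j$ be the set of its active ranks, and independently draw $Z_j$ with
\Statex \hfil$\displaystyle\Pr(Z_j\le z)=\exp\Big(-\int_{A_j\cap(z,1]}\frac{dv}{v}\Big),\qquad 0<z\le1.$\hfil
\State Assign the resource $k$ with the highest bid $V_k(Z_k)$, breaking ties in a fixed order. The \emph{winning token} is $(k,Z_k)$, and the \emph{price} is $\beta_s=V_k(Z_k)$.
\State Block all tokens of $k$. For each other free $j\in N_s$, block its active tokens with bid above $\beta_s$.
\end{algorithmic}
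\end{algorithm}

This is Algorithm~1 of \cite{cheng}, with blocks in place of its calendars. A loser gives up, until slot $s+d$, the active ranks that would have won. The winner has no active token while it is busy, and it returns in slot $s+d$ with all tokens active. The last two assertions of Theorem~\ref{thm:main} can be read off from the algorithm, so only the inequality needs proof.

\paragraph{Sampling from a cloud.}
Let $\mu$ be the measure on tokens that equals $dz/z$ on each resource. A \emph{cloud} is a Poisson process of intensity $\mu$. Its parts on different resources are independent, and it misses a set $B$ with probability $e^{-\mu(B)}$. For any positive multiple of $\mu$ as intensity, almost surely the points have distinct bids, only finitely many bids exceed any positive number, and each resource has points of arbitrarily small rank.

The largest rank of a cloud in $\{j\}\times A_j$ is at most $z$ exactly when the cloud misses $\{j\}\times(A_j\cap(z,1])$. It therefore has the law in line~2. This largest rank exists, because winning bids are positive and so a free resource has all sufficiently small ranks active. Hence we may run Algorithm~\ref{alg:dr} on independent clouds $\Pi_1,\Pi_2,\ldots$ by the following rule.
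\begin{quote}
In slot $s$, the winning token is the active point of $\Pi_s$ with the highest bid among the resources in $N_s$. If there is no such point, the request is rejected.
\end{quote}

\subsection{One cloud for a window}\label{sec:one-cloud}
We use the coloring theorem \cite[Section~5.1]{kingman} in the following form. If the points of a Poisson process of intensity $n\mu$ are colored independently and uniformly with $n$ colors, then the color classes are independent Poisson processes of intensity $\mu$.

\begin{lemma}[One cloud suffices]\label{lem:one-cloud}
Fix $t$. The joint law of the winning tokens and rejections in slots $1,\ldots,t$ is unchanged if every slot $s\in W_t$ uses $\Pi_t$ in place of $\Pi_s$.
\end{lemma}
\emph{Proof.}
Let $n=|W_t|$. Generate the clouds $\Pi_s$, $s\in W_t$, as the color classes of a Poisson process $\Gamma$ of intensity $n\mu$, using the slots of $W_t$ as colors. Fix $\Gamma$ and the clouds before $W_t$, so that only the colors are random.

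In slot $s\in W_t$, list the active points of $\Gamma$ on resources in $N_s$ in decreasing order of bid. The original run finds its winner by asking each point in turn ``is your color $s$?'' and stopping at the first yes. The modified run asks ``is your color $t$?'' instead. An empty list means rejection. A nonempty list almost surely contains every color, so the scan stops.

In both runs, line~4 blocks every point that is asked, since that point either wins or outbids the winner. The block is in force for the rest of $W_t$, so no point is asked twice. Each question thus concerns a color that has not been examined. Given all earlier answers, it is answered yes with probability $1/n$ in both runs. The two runs determine the winners and the next point to ask from the answers by the same rule, so their outcomes have the same law.\hfill$\square$

\subsection{The Ranking argument in a window}\label{sec:edge}
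Fix $t$ and $i\in N_t$. Consider the modified run of Lemma~\ref{lem:one-cloud}, in which all of $W_t$ uses $\Pi=\Pi_t$, and fix the clouds before $W_t$. For $s\in W_t$, let $O_s$ be the set of tokens of resources in $N_s$ on which no block made \emph{before} $W_t$ is in force in slot $s$. These sets do not depend on $\Pi$. All such blocks expire by slot $t$, so $O_t$ contains every token of $i$.

Inside the window, a point of $\Pi$ is blocked only when its own resource is assigned, because no active point of $\Pi$ on the menu outbids the winner. The run therefore follows a greedy rule.
\begin{quote}
The \emph{candidates} in slot $s\in W_t$ are the points of $\Pi\cap O_s$ whose resources have not yet been assigned in $W_t$. The candidate with the highest bid wins.
\end{quote}
Call this the \emph{full run}. The \emph{deleted run} applies the same greedy rule, with the same sets $O_s$, after the points of $i$ are removed from $\Pi$. Let $b$ be its price in slot $t$, with $b=0$ on rejection. Let $Z$ be the largest rank of $i$ in $\Pi$.

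\begin{lemma}[Deleting one resource]\label{lem:deletion}
The full run has $\beta_t\ge b$. If $V_i(Z)>b$, it assigns $i$ in some slot of $W_t$.
\end{lemma}
\emph{Proof.}
We claim that, before each slot, every resource $j\ne i$ that the full run has assigned in $W_t$ has also been assigned by the deleted run. This is true at the start of the window. If it is true before slot $s$, every candidate of the deleted run in that slot is a candidate of the full run. Suppose the full run now picks a point of some $j\ne i$ that the deleted run has not yet assigned. That point is a candidate of the deleted run and is the highest one, so the deleted run picks it too. This proves the claim. The inclusion of candidates in slot $t$ gives $\beta_t\ge b$.

If the full run does not assign $i$ in $W_t$, removing the points of $i$ changes none of its choices, so $\beta_t=b$. In that case $(i,Z)$ is a candidate in slot $t$, and hence $V_i(Z)\le\beta_t=b$.\hfill$\square$

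\begin{proposition}[The edge charge]\label{prop:edge}
In Algorithm~\ref{alg:dr}, put $\alpha_{js}=w_j-\beta_s$ if $j$ is assigned in slot $s$, and $\alpha_{js}=0$ otherwise. For every $t$ and $i\in N_t$,
\[
 \mathbb E\Big[\beta_t+\sum_{s\in W_t}\alpha_{is}\Big]\ge(1-1/e)\,w_i.
\]
\end{proposition}
\emph{Proof.}
The charge is a function of the winning tokens in $W_t$. By Lemma~\ref{lem:one-cloud} we may compute its mean in the full run above. If $i$ wins there with rank $z$, then $z\le Z$, and $i$ receives
$w_i-V_i(z)=w_ie^{-z}\ge w_ie^{-Z}=V_i'(Z)$.
Lemma~\ref{lem:deletion} now gives
\[
 \beta_t+\sum_{s\in W_t}\alpha_{is}\ \ge\ b+V_i'(Z)\,\mathbf 1\{V_i(Z)>b\}.
\]
The rank $Z$ is uniform, since $\Pr(Z\le z)=\exp(-\int_z^1dv/v)=z$. It is independent of $b$, which depends only on the points of the other resources. Given $b$, the right side therefore has mean
\[
 b+\int_0^1V_i'(z)\,\mathbf 1\{V_i(z)>b\}\,dz
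 =b+\max\{V_i(1)-b,\,0\}\ \ge\ V_i(1)=(1-1/e)\,w_i.
\]
Averaging over $b$ and the earlier clouds completes the proof.\hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{thm:main}.}
The payments in Proposition~\ref{prop:edge} are nonnegative and sum to $\mathrm{ALG}$. Apply Lemma~\ref{lem:sum} with $c=1-1/e$.\hfill$\square$

\subsection{Other clocks}\label{sec:clocks}
A \emph{FIFO calendar} is a nondecreasing integer sequence $0\le k_t<t$, fixed in advance. Its windows are $W_t=\{k_t+1,\ldots,t\}$. An assignment made at request $s$ still occupies its resource at request $t>s$ exactly when $s\in W_t$. The occupancy LP replaces the second family in \eqref{eq:lp} by $\sum_{s\in W_t}x_{is}\le1$ for all $i,t$. Real arrival times $\tau_1\le\tau_2\le\cdots$ with a duration $D>0$ give such a calendar: let $k_t$ count the requests with $\tau_s\le\tau_t-D$, or with $\tau_s<\tau_t-D$ if reuse must be strictly later.

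\begin{corollary}[FIFO calendars and real time, Cheng \cite{cheng}]\label{cor:fifo}
On a FIFO calendar, run Algorithm~\ref{alg:dr} and lift the blocks made at each request when the assignment made at that request ends. The expected reward is at least $1-1/e$ times the value of the occupancy LP.
\end{corollary}
\emph{Proof.}
Sections~\ref{sec:one-cloud} and~\ref{sec:edge} use two facts about timing. A block made before $W_t$ has expired by $t$, which holds by definition. A block made in $W_t$ is in force for the rest of $W_t$, which holds because the calendar is nondecreasing. So Proposition~\ref{prop:edge} remains valid. If $u$ is the last request with $s\in W_u$, then every $t$ with $s\in W_t$ lies in $\{s,\ldots,u\}\subseteq W_u$. The occupancy constraints therefore imply \eqref{eq:lp}, and Lemma~\ref{lem:sum} applies.\hfill$\square$

\section{Conclusion}
The guarantee for delayed restoration rests on two properties of its blocks. Those made inside a window last to its end, so no point is asked twice and the window can be run on one cloud. Those made earlier expire by its end, so the target resource can then bid with the top point of that cloud, whose rank is uniform. When $d\ge T$ there are no earlier blocks. The greedy rule of Section~\ref{sec:edge} is then the algorithm of Aggarwal et al.\ \cite{agkm}, and its analysis is that of Devanur et al.\ \cite{djk}. Lemma~\ref{lem:one-cloud} is the only additional lemma needed to allow reuse.

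\end{document}
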